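\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tcolorbox}
\usepackage[colorlinks]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bw}{\mathrm{bw}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\ld}{\mathrm{ld}}
\newcommand{\load}{\mathrm{load}}

\title{Long Edges, Narrow Bands:\\ A Polylogarithmic Approximation for Topological Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological bandwidth of a graph is the least bandwidth of any of its subdivisions. Computing it has been known to be NP-hard since the 1980s. Bandwidth and cutwidth both have polylogarithmic approximations, but on $n$-vertex graphs they yield only an $O(\sqrt{n\log n})$-approximation for topological bandwidth. We give a randomized poly-time $O(\log^{9/2} n\sqrt{\log\log n})$-approximation. It can also obey, with no violation, a cap on the number of subdivisions of each edge and a budget on their total. The algorithm solves one linear program that minimizes the \emph{total} amount of subdivision. Our main step is to show, using the dual flow, that the optimum of this program is also sparse in \emph{every ball}. We also show that the problem has no constant approximation unless $\mathsf{P}=\mathsf{NP}$, and no $o(\sqrt{\log n/\log\log n})$-approximation unless $\mathsf{NP}$ has quasi-polynomial time algorithms.
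\end{abstract}

\section{Introduction}
Topological bandwidth measures how tightly a graph can be laid out on a line when its edges may be broken into shorter pieces.

\begin{definition}[Topological Bandwidth]
The bandwidth of a graph $H$ is
\[
  \bw(H):=\min_{\sigma}\ \max_{\{u,v\}\in E(H)}|\sigma(u)-\sigma(v)|,
\]
where $\sigma$ ranges over the bijections from $V(H)$ to $\{1,\dots,|V(H)|\}$. The topological bandwidth $\tb(G)$ is the minimum of $\bw(H)$ over all subdivisions $H$ of $G$.
\end{definition}

As an example, suppose that the modules of a circuit must be placed in a row of slots, and that a signal can travel only $k$ slots along a wire. We may put repeaters on a wire, but each repeater takes up a slot of its own. The least $k$ for which the circuit can be built is its topological bandwidth. Repeaters can help a great deal: a complete binary tree on $n$ vertices has bandwidth $\Omega(n/\log n)$ and topological bandwidth $O(\log n)$.

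The parameter goes back to Makedon, Papadimitriou and Sudborough~\cite{MPS85} and to Chung~\cite{Chu85}. The former showed that it is NP-hard to compute, and both works related it to cutwidth and its variants. Trees of maximum degree three can be handled exactly~\cite{MPS85,Mil88}.

Much less is known about approximation. The problem asks for a subdivision of $G$ together with an ordering of that subdivision. Its two closest relatives are well understood: Feige~\cite{Fei00} gave a polylogarithmic approximation for bandwidth, and cutwidth has an $O(\log n)$-approximation~\cite{Ana26} (see also~\cite{LR99}). The latter gives an $O(\Delta\log n)$-approximation for topological bandwidth in graphs of maximum degree $\Delta$, and from this one gets ratio $O(\sqrt{n\log n})$ in general; see \Cref{sec:gap}. To our knowledge, nothing better was known. This leaves the following question.
\begin{quote}\centering
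\textit{Does topological bandwidth have a polylogarithmic approximation on all graphs?}
\end{quote}

There are two obstacles. First, one cannot treat all edges alike. Bandwidth subdivides no edge, cutwidth in effect subdivides all of them, and on a single graph both can exceed the topological bandwidth by a factor of $\Omega(\sqrt{n/\log n})$ (\Cref{sec:gap}). Second, the choice of edges is circular. We subdivide edges to pull crowded regions apart, but the new vertices can form crowded regions of their own. Which new vertices end up close together depends on the edge lengths that we are trying to choose, so forbidding such regions is not a linear constraint.

\subsection{Our Contributions}
We answer the question positively.

\begin{tcolorbox}
\begin{restatable}[Polylogarithmic Approximation]{theorem}{thmmain}\label{thm:main}
There is a randomized poly-time algorithm that, given an $n$-vertex graph $G$, returns a subdivision of $G$ and an ordering of it. The subdivision has at most $n/2$ new vertices, and with high probability the ordering has bandwidth at most $\tb(G)\cdot O(\log^{9/2}n\sqrt{\log\log n})$.
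\end{restatable}
\end{tcolorbox}

\noindent
The same ratio holds when subdivisions are limited. We are given a cap $b_e$ for each edge $e$ and a budget $Q$, each a nonnegative integer or $\infty$. A subdivision is \emph{legal} if it puts at most $b_e$ new vertices on each edge $e$ and at most $Q$ in total. Let $\tb(G;b,Q)$ be the least bandwidth of a legal subdivision. Setting $Q=0$ gives bandwidth, and setting everything to $\infty$ gives topological bandwidth.

\begin{tcolorbox}
\begin{restatable}[Caps and Budgets]{theorem}{thmgeneral}\label{thm:general}
There is a randomized poly-time algorithm that, given a connected $n$-vertex graph $G$, caps $b$ and a budget $Q$, returns a legal subdivision of $G$ and an ordering of it. The subdivision has at most $n/2$ new vertices, and with high probability the ordering has bandwidth at most $\tb(G;b,Q)\cdot O(\log^{9/2}n\sqrt{\log\log n})$.
\end{restatable}
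\end{tcolorbox}

\noindent
Our ratio is $O(\log n)$ times that of Feige's algorithm, which we use as a black box. The proof also gives an approximate characterization of topological bandwidth that does not mention subdivisions (\Cref{thm:char}).

On the negative side, the problem is at least as hard to approximate as bandwidth. Under the second assumption below, the best possible ratio therefore lies between two positive powers of $\log n$.

\begin{tcolorbox}
\begin{restatable}[Hardness]{theorem}{thmhard}\label{thm:hard}
It is NP-hard to approximate topological bandwidth within any constant. Moreover, there is a constant $c>0$ such that it has no poly-time $c\sqrt{\log n/\log\log n}$-approximation unless $\mathsf{NP}$ has quasi-polynomial time algorithms.
\end{restatable}
\end{tcolorbox}

\subsection{Overview and Intuition}
We sketch the algorithm and then the reduction. Below, $k$ is the optimal value.

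\subsubsection{Approximation Overview and Intuition}
A graph has \emph{local density} at most $D$ if each ball of radius $r$ contains at most $Dr$ vertices besides its center. Feige's algorithm orders such a graph with bandwidth $D$ times a polylogarithmic factor. So it is enough to find a subdivision of local density $O(k\log n)$.

We begin by ignoring the circularity described above. We solve a spreading LP that gives each edge a length of at least $1$, requires the \emph{original} vertices to have local density $O(k)$, and minimizes the total length. We then subdivide each edge according to its length. Nothing in the LP prevents the new vertices from gathering in one small ball. We show that at the optimum they do not.

\paragraph{Locality from Duality.}
The dual solution is a multicommodity flow along shortest paths. It sends at least one unit through every edge that was lengthened, and, if there are no caps, at most one unit through any edge. We can thus count the new vertices in a ball of radius $R$ by measuring the flow in that ball. Each piece of the flow belongs to a tight constraint, which has a scale $\rho$ and only involves paths of length less than $2\rho$. There are two kinds of scales.
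\begin{itemize}
\item Flow of scale $\rho>R$ that meets our ball stays among $O(k\rho)$ original vertices. We compare it with the optimal ordering restricted to just these vertices, and find that its value is $O(k)$. A shortest path spends only $O(R)$ of its length in our ball. So each of the $O(\log n)$ dyadic scales accounts for $O(kR)$ new vertices.
\item All flow of scale $\rho\le R$ that meets our ball stays among $O(kR)$ original vertices. The same comparison shows that these scales together account for $O(kR)$ new vertices.
\end{itemize}
The comparison with the optimum is made separately for every ball and every scale. This is how an objective that is a sum ends up controlling a maximum.

\subsubsection{Hardness Overview and Intuition}
We replace each vertex of a bandwidth instance by a clique on $w$ vertices and each edge by a complete bipartite graph. Stretching an old edge now costs about $w^2$ new vertices per step, while leaving it short costs only about $w$ times the old bandwidth. When $w$ is large, subdividing is therefore useless.

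\subsection{Related Work}

\paragraph{Bandwidth.}
Polylogarithmic approximations for bandwidth are due to Feige~\cite{Fei00} and to Dunagan and Vempala~\cite{DV01}; the latter uses the semidefinite relaxation of Blum, Konjevod, Ravi and Vempala~\cite{BKRV00}. Hardness of approximation is due to Dubey, Feige and Unger~\cite{DFU11}. Chudnovsky, Lokshtanov and Nevo~\cite{CLN26} recently gave a parameterized approximation. Closest to our plan is work of Distel et al.~\cite{DDJ26}, who modify a graph to lower its local density and then apply Feige's method. They delete vertices and prove absolute bounds for minor-closed classes. We add vertices, which then count toward the density, and we compete with the optimum of an arbitrary graph.

\paragraph{Spreading Metrics.}
Our LP is the spreading metric relaxation of Even, Naor, Rao and Schieber~\cite{ENRS00} (see also~\cite{RR04}), rescaled so that the first unit of length on each edge is free. Lengthening edges in place of cutting them, with flows on short paths as the dual object, is also the idea behind the moving cuts of Haeupler, Wajc and Zuzic~\cite{HWZ20}. Anand~\cite{Ana26} compares cutwidth with the largest normalized value of a spreading LP over induced subgraphs, and \Cref{thm:char} has the same flavor. What is new here is the locality of the LP optimum (\Cref{lem:local,lem:mass}).

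\paragraph{Other Related Problems.}
Up to a constant factor, topological bandwidth is the least width of a layering in which long edges are charged to the layers that they cross (\Cref{lem:layering}). The version for acyclic digraphs, where every arc must point to a later layer, arises in graph drawing and is NP-hard~\cite{BLME02}. Our results do not cover that version.

\section{Definitions and Notation}

\subsection{Graph Definitions and Notation}
Graphs are finite and simple. The input $G=(V,E)$ has $n\ge2$ vertices and is connected unless we say otherwise. We write $t^+:=\max\{t,0\}$ and $\log t:=\max\{1,\log_2t\}$.

\paragraph{Subdivisions.}
To \emph{put $j$ new vertices on} an edge is to replace it by a path with $j$ internal vertices. In a subdivision of $G$ we call the vertices of $V$ \emph{original}.

\paragraph{Balls.}
For a graph $H$, let $B_H(z,r)$ be the set of vertices within $r$ hops of $z$. The \emph{local density} $\ld(H)$ is the maximum of $(|B_H(z,r)|-1)/r$ over all vertices $z$ and integers $r\ge1$. Given lengths $\ell\in\mathbb{R}_{\ge1}^E$, let $d_\ell$ be the shortest path metric of $G$, and let $B_\ell(z,R):=\{v\in V:d_\ell(z,v)\le R\}$.

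\paragraph{Stars.}
A \emph{star} $A$ consists of a \emph{center} $v\in V$, a nonempty set $S\subseteq V\setminus\{v\}$, and one $v$--$u$ path $P_u$ of $G$ for each $u\in S$. The paths may overlap. The \emph{size} of $A$ is $|A|:=|S|$, and $V(A)$ is the set of vertices on its paths. Let $m_A(e)$ be the number of its paths that contain $e$. For $c\in\mathbb{R}^E$ we write $c(P):=\sum_{e\in P}c_e$ and $c(A):=\sum_{u\in S}c(P_u)=\sum_e m_A(e)\,c_e$.

\subsection{Layout Definitions and Notation}
\paragraph{Orderings.}
An \emph{ordering} of a set $U$ is a bijection $\pi:U\to\{1,\dots,|U|\}$. The \emph{span} of an edge $e=\{u,v\}$ inside $U$ is $\pi(e):=|\pi(u)-\pi(v)|$, and the bandwidth of an ordering is its largest span. At most two elements are at any given distance from $v$ in $\pi$. Hence, for every $v\in U$ and $S\subseteq U\setminus\{v\}$,
\begin{equation}\label{eq:spread}
  \sum_{u\in S}|\pi(u)-\pi(v)|\ \ge\ \sum_{i=1}^{|S|}\frac i2\ \ge\ \frac{|S|^2}{4}.
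\end{equation}

\paragraph{Layerings.}
A \emph{layering} is a map $p:V\to\mathbb{Z}$, and \emph{layer $i$} is $p^{-1}(i)$. An edge $\{u,v\}$ \emph{jumps} layer $i$ if $i$ lies strictly between $p(u)$ and $p(v)$. The layering has \emph{width} at most $k$ if every layer contains at most $k$ vertices and is jumped by at most $k$ edges.

\section{Prior Work We Use}
We use two theorems about bandwidth and one standard translation.

\subsection{Ordering Graphs of Low Local Density}
\begin{theorem}[Feige~\cite{Fei00}]\label{thm:feige}
There is a randomized poly-time algorithm that, given a connected $N$-vertex graph $H$, returns an ordering of $V(H)$ that with high probability has bandwidth $\ld(H)\cdot O(\log^{7/2}N\sqrt{\log\log N})$.
\end{theorem}

\subsection{Hardness of Bandwidth}
\begin{theorem}[Dubey, Feige and Unger~\cite{DFU11}]\label{thm:dfu}
It is NP-hard to approximate the bandwidth of a connected graph within any constant. For some constant $c_0>0$, a poly-time $c_0\sqrt{\log n/\log\log n}$-approximation would give quasi-polynomial time algorithms for $\mathsf{NP}$.
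\end{theorem}

\subsection{Subdivisions as Layerings}
The next lemma is the usual way of cutting an ordering into blocks. We include its short proof.

\begin{lemma}[Layerings]\label{lem:layering}
Let $k\ge1$ be an integer.
\begin{enumerate}
\item If $\sigma$ is an ordering of a subdivision of $G$ with bandwidth at most $k$, then $p(v):=\lceil\sigma(v)/k\rceil$ is a layering of $G$ of width at most $k$.
\item From a layering of $G$ of width at most $k$ we can compute an ordering of a subdivision with bandwidth less than $4k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, define $p$ by the same formula on the new vertices. Each value is taken at most $k$ times, and adjacent vertices of the subdivision have values that differ by at most $1$. So if an edge of $G$ jumps layer $i$, then one of its new vertices has value $i$. Different edges have different new vertices, so at most $k$ edges jump layer $i$.

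For the second part, first discard the empty layers. Put one new vertex on each edge for each layer that it jumps, and add that vertex to that layer. Every layer now has at most $2k$ vertices, and every edge lies within a layer or joins consecutive layers. List the layers in order.
\end{proof}

\section{Tame Orderings}
From now until \Cref{sec:hard} we fix caps $b$ and a budget $Q$. In this section we isolate the property of an optimal solution that our locality argument needs: every vertex set can be ordered so that its spans exceed $2k$ by only a small amount in total.

\begin{definition}[Tame Ordering]\label{def:tame}
An ordering $\pi$ of $U\subseteq V$ is \emph{$k$-tame} if
\begin{itemize}
\item \textbf{Small Excess.} $\sum_{e\in E(G[U])}(\pi(e)-2k)^+\le k|U|$; and
\item \textbf{Within Caps.} $\pi(e)\le k(b_e+1)$ for every $e\in E(G[U])$.
\end{itemize}
The instance is \emph{$k$-tame} if every $U\subseteq V$ has a $k$-tame ordering.
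\end{definition}

\noindent
The bound $k|U|$ depends only on the size of $U$, however scattered $U$ may be in the optimal solution.

\begin{lemma}[Low Bandwidth Implies Tame]\label{lem:tame}
If some legal subdivision has bandwidth at most $k$, then the instance is $k$-tame.
\end{lemma}
\begin{proof}
Let $\sigma$ be an ordering of this subdivision with bandwidth at most $k$, and let $p$ be its layering from \Cref{lem:layering}. Given $U$, let $\pi$ list $U$ in increasing order of $\sigma$. Consider an edge $e=\{u,v\}$ of $G[U]$. It was replaced by a path of at most $b_e+1$ edges, so $\pi(e)\le|\sigma(u)-\sigma(v)|\le k(b_e+1)$.

For the excess, let $J_e$ be the number of vertices of $U$ whose layer is jumped by $e$. A vertex that lies between $u$ and $v$ in $\pi$ is either counted by $J_e$ or belongs to the layer of $u$ or of $v$. These layers hold at most $2k-2$ vertices other than $u$ and $v$, so $\pi(e)\le 2k+J_e$. Each layer is jumped by at most $k$ edges, so $\sum_eJ_e\le k|U|$.
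\end{proof}

\section{The Spreading LP and Its Flow}
For an integer $K\ge1$, consider the following LP. The variable $x_e$ is the fractional number of new vertices on $e$, and we always write $\ell_e:=1+x_e$.
\begin{equation}\tag{$\mathrm{LP}_K$}\label{eq:lp}
\begin{alignedat}{2}
  &\min\quad \sum_{e\in E}x_e &&\\
  &\text{s.t.}\quad \ell(A)\ge |A|^2/K &&\qquad\text{for every star }A,\\
  &\phantom{\text{s.t.}}\quad 0\le x_e\le b_e &&\qquad\text{for every }e\in E.
\end{alignedat}
\end{equation}

\begin{lemma}[Solving the LP]\label{lem:solve}
In polynomial time we can find an optimal solution of \eqref{eq:lp} or report that it is infeasible. If some legal subdivision has bandwidth at most $K/4$, then \eqref{eq:lp} is feasible and its value is at most $Q$.
\end{lemma}
\begin{proof}
The shortest star with center $v$ and size $s$ consists of shortest paths to the $s$ other vertices nearest to $v$. Trying all $v$ and $s$ gives a separation oracle. Each constraint has polynomial encoding length, so the ellipsoid method applies~\cite{GLS88}.

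Now let $\sigma$ be an ordering of a legal subdivision with bandwidth at most $K/4$, and let $x_e$ be the number of new vertices on $e$. Every $v$--$u$ path $P$ of $G$ has $\ell(P)\ge\frac4K|\sigma(u)-\sigma(v)|$. By \eqref{eq:spread}, every star has $\ell(A)\ge|A|^2/K$. So $x$ is feasible, and $\sum_ex_e\le Q$.
\end{proof}

\noindent
Call a star \emph{tight} if its constraint holds with equality, and define the \emph{scale} of a star as $\rho(A):=|A|/K$. Feasibility spreads out the original vertices, and tightness confines a star to a ball whose radius is proportional to its scale.

\begin{lemma}[Geometry of Feasible Solutions]\label{lem:geometry}
Let $x$ be feasible for \eqref{eq:lp}.
\begin{enumerate}
\item For all $z\in V$ and $R>0$ we have $|B_\ell(z,R)|\le KR+1$.
\item Every path of a tight star $A$ is a shortest path under $\ell$ and has length less than $2\rho(A)$.
\end{enumerate}
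\end{lemma}
\begin{proof}
Suppose that the ball has $s\ge1$ vertices other than $z$. Shortest paths from $z$ to these vertices form a star of length at most $sR$. Thus $s^2/K\le sR$, that is, $s\le KR$.

Let $P$ be a path of a tight star $A$ of size $s$. If $P$ were not shortest, replacing it would give a star that violates its constraint. The other $s-1$ paths have total length at least $(s-1)^2/K$, so $\ell(P)\le(s^2-(s-1)^2)/K<2s/K$.
\end{proof}

\noindent
Call an edge \emph{long} if $x_e>0$. We next write down the dual of an optimal solution as a flow. It is used only in the analysis.

\begin{lemma}[Dual Flow]\label{lem:dual}
Let $x$ be optimal for \eqref{eq:lp}. There are weights $y_A\ge0$ on the stars such that, with $\load(e):=\sum_Ay_A\,m_A(e)$,
\begin{itemize}
\item \textbf{Tight Support.} If $y_A>0$, then $A$ is tight;
\item \textbf{Saturation.} If $e$ is long, then $\load(e)\ge1$; and
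\item \textbf{Low Congestion.} If $x_e<b_e$, then $\load(e)\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
The LP has finitely many constraints, and the constraint of $A$ reads $\sum_em_A(e)x_e\ge|A|^2/K-\sum_em_A(e)$. Take an optimal dual solution. It has a variable $y_A\ge0$ for each star and a variable $\lambda_e\ge0$ for each finite cap; set $\lambda_e:=0$ when $b_e=\infty$. The dual constraints are $\load(e)\le1+\lambda_e$. By complementary slackness, $y_A>0$ only if $A$ is tight, $\load(e)=1+\lambda_e$ whenever $x_e>0$, and $\lambda_e=0$ whenever $x_e<b_e$.
\end{proof}

\noindent
The key fact is that no vertex set can hold much of this flow.

\begin{lemma}[Local Flow Bound]\label{lem:local}
Suppose that the instance is $k$-tame and $K=16k$. Let $x$ be optimal for \eqref{eq:lp}, and let $y$ be as in \Cref{lem:dual}. Then every $U\subseteq V$ satisfies
\[
  \sum_{A\,:\,V(A)\subseteq U}y_A\,|A|^2\ \le\ 8k|U|.
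\]
\end{lemma}
\begin{proof}
Let $\pi$ be a $k$-tame ordering of $U$. Set $w_e:=(\pi(e)-2k\ell_e)^+$ for the edges of $G[U]$, and $w_e:=0$ for all other edges. We bound $\sum_Ay_A\,w(A)$ from above and from below.

If $x_e=b_e$ and $e$ lies in $G[U]$, then $\pi(e)\le k(b_e+1)=k\ell_e$, so $w_e=0$. Hence every edge with $w_e>0$ has load at most $1$. Since $\ell_e\ge1$, the small excess of $\pi$ gives
\begin{equation}\label{eq:upper}
  \sum_Ay_A\,w(A)=\sum_ew_e\,\load(e)\le\sum_ew_e\le k|U|.
\end{equation}

Now let $A$ be a star with $y_A>0$ and $V(A)\subseteq U$, and let $v$ be its center. For each of its paths $P_u$, the triangle inequality gives
\[
  |\pi(u)-\pi(v)|\le\sum_{e\in P_u}\pi(e)\le 2k\,\ell(P_u)+w(P_u).
\]
We sum over the paths, use \eqref{eq:spread} on the left, and use the tightness of $A$ on the right. The result is
\[
  \frac{|A|^2}{4}\le 2k\cdot\frac{|A|^2}{K}+w(A)=\frac{|A|^2}{8}+w(A).
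\]
So $w(A)\ge|A|^2/8$ for every such star, and the lemma follows from \eqref{eq:upper}.
\end{proof}

\section{A Subdivision of Low Local Density}
We now show that rounding the LP optimum down is all that is needed.

\begin{lemma}[Low-Density Subdivision]\label{lem:subdivision}
Suppose that the instance is $k$-tame and $K=16k$, and let $x$ be optimal for \eqref{eq:lp}. Let $H$ be obtained from $G$ by putting $\lfloor x_e\rfloor$ new vertices on each edge $e$. Then $H$ has at most $n/2$ new vertices, and $\ld(H)=O(k\log n)$.
\end{lemma}

\noindent
The main step is to bound the length of the long edges near any vertex. An edge may leave a ball of radius $R$, so we count at most $2R$ of its length.

\begin{lemma}[Long Edges Near a Vertex]\label{lem:mass}
In the setting of \Cref{lem:subdivision}, let $z\in V$ and $R\ge1$. Let $F$ be the set of long edges with an endpoint in $B_\ell(z,R)$. Then
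\[
  \sum_{e\in F}\min\{\ell_e,2R\}\ \le\ 576\,kR\log n.
\]
\end{lemma}
\begin{proof}
Set $c_e:=\min\{\ell_e,2R\}$ for $e\in F$, and $c_e:=0$ otherwise. Let $y$ be as in \Cref{lem:dual}. By saturation,
\[
  \sum_ec_e\le\sum_ec_e\,\load(e)=\sum_Ay_A\,c(A).
\]
Only the stars with $y_A>0$ that have a vertex in $B_\ell(z,R)$ contribute to the last sum, and all of these are tight. We split them into classes by scale. Class $0$ holds those with $\rho(A)\le R$. For $j\ge1$, class $j$ holds those with $2^{j-1}R<\rho(A)\le2^jR$. Every scale is less than $n/16$, so at most $\log n$ classes are nonempty. It suffices to show that each class contributes at most $576kR$.

Let $A$ be in class $j\ge0$. By \Cref{lem:geometry}, any two vertices of $A$ are within distance $4\rho(A)\le4\cdot2^jR$ of each other. One of them is within distance $R$ of $z$. Hence $V(A)\subseteq U_j:=B_\ell(z,5\cdot2^jR)$. By \Cref{lem:geometry} again, $|U_j|\le6\cdot2^jKR$. Applying \Cref{lem:local} to $U_j$ gives
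\begin{equation}\label{eq:class}
  \sum_{A\text{ in class }j}y_A\,|A|^2\ \le\ 48\cdot2^j\,kKR.
\end{equation}
We now bound $c(A)$ in terms of $|A|^2$.
\begin{itemize}
\item Suppose $j=0$. Then $c(A)\le\ell(A)=|A|^2/K$. By \eqref{eq:class}, the class contributes at most $48kR$.
\item Suppose $j\ge1$. We claim that $c(P)\le6R$ for every path $P$ of $A$. If $P$ misses $B_\ell(z,R)$, then $c(P)=0$. Otherwise, consider the subpath of $P$ between its first and last vertices in this ball. It is a shortest path, so its length is at most $2R$. Outside this subpath, at most two edges of $P$ have an endpoint in the ball, and each has $c_e\le2R$. This proves the claim. Since $|A|=K\rho(A)>2^{j-1}KR$, we get
\[
  c(A)\le6R\,|A|\le\frac{12\,|A|^2}{2^jK}.
\]
By \eqref{eq:class}, the class contributes at most $12\cdot48\,kR=576kR$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of \Cref{lem:subdivision}]
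We first count the new vertices. By saturation, tight support, and \Cref{lem:local} with $U=V$,
\[
  \sum_e\lfloor x_e\rfloor\le\sum_{e\text{ long}}\ell_e\le\sum_e\ell_e\,\load(e)=\sum_Ay_A\frac{|A|^2}{K}\le\frac{8kn}{K}=\frac n2.
\]

We next bound the local density. In $H$, the edge $e$ has become a path with $\lfloor\ell_e\rfloor\ge\ell_e/2$ edges. So original vertices that are $r$ hops apart in $H$ are at distance at most $2r$ under $d_\ell$. Fix an integer $r\ge1$ and set $R:=2r$.

Let $z$ be an original vertex. The original vertices of $B_H(z,r)$ lie in $B_\ell(z,R)$, so there are at most $KR+1$ of them. Consider a new vertex of $B_H(z,r)$, and let $e$ be the edge on which it was put. A shortest path from $z$ reaches it through an endpoint of $e$. Thus $e$ is a long edge with an endpoint in $B_\ell(z,R)$, and the new vertex is at most $r$ steps along $e$ from that endpoint. Each such edge therefore supplies at most $\min\{\lfloor x_e\rfloor,2r\}\le\min\{\ell_e,2R\}$ vertices of the ball. By \Cref{lem:mass},
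\begin{equation}\label{eq:ball}
  |B_H(z,r)|\le KR+1+576kR\log n=O(kr\log n).
\end{equation}

Finally, let $z$ be a new vertex on the edge $\{u,v\}$. Every vertex of $B_H(z,r)$ is either one of the at most $2r+1$ vertices within $r$ steps of $z$ along this edge, or lies in $B_H(u,r)\cup B_H(v,r)$. Applying \eqref{eq:ball} to $u$ and $v$ gives $|B_H(z,r)|=O(kr\log n)$ in this case too.
\end{proof}

\section{A Polylogarithmic Approximation for Topological Bandwidth}
We are ready to assemble the algorithm.

\thmgeneral*

\noindent
We do not know the optimal value, so we try every possibility. Local density can be computed by breadth-first search, which lets us keep the best subdivision found.

\begin{algorithm}[H]
\caption{Main Algorithm}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input}: Connected graph $G=(V,E)$, caps $b$, budget $Q$.
\Statex \textbf{Output}: A legal subdivision $H$ of $G$ and an ordering of $V(H)$.
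\For{$\kappa=1,\dots,n-1$}
  \State Solve \eqref{eq:lp} with $K=16\kappa$ using \Cref{lem:solve}.
  \If{it has an optimal solution $x$ and $\sum_e\lfloor x_e\rfloor\le\min\{Q,n/2\}$}
    \State Let $H_\kappa$ be obtained by putting $\lfloor x_e\rfloor$ new vertices on each edge $e$.
  \EndIf
\EndFor
\State Let $H$ be the graph of least local density among the graphs $H_\kappa$ that were built.
\State \textbf{Return} $H$ and the ordering of $H$ given by \Cref{thm:feige}.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of \Cref{thm:general}]
Every graph $H_\kappa$ that \Cref{alg:main} builds is legal and has at most $n/2$ new vertices. In particular, the algorithm runs in polynomial time by \Cref{lem:solve} and \Cref{thm:feige}.

Let $k:=\tb(G;b,Q)$. The graph $G$ is a legal subdivision of itself, so $1\le k\le n-1$. Consider the iteration with $\kappa=k$. By \Cref{lem:solve}, the LP is feasible and its optimum $x$ satisfies $\sum_e\lfloor x_e\rfloor\le Q$. By \Cref{lem:tame}, the instance is $k$-tame. So \Cref{lem:subdivision} applies, and it shows that $H_k$ is built and has local density $O(k\log n)$. Hence $\ld(H)=O(k\log n)$ as well. Since $H$ has at most $3n/2$ vertices, \Cref{thm:feige} returns with high probability an ordering of bandwidth $k\cdot O(\log^{9/2}n\sqrt{\log\log n})$.
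\end{proof}

\thmmain*
\begin{proof}
Apply \Cref{thm:general}, with all caps and the budget equal to $\infty$, to each component of $G$ that has an edge. Repeat the last step $n$ times for each component and keep the best ordering, so that all components succeed with high probability. Concatenate the orderings, and put the isolated vertices at the end. No component has larger topological bandwidth than $G$, so the bound follows.
\end{proof}

\noindent
Without caps and budget, the analysis used the optimal solution only through the small excess property. This gives a local-to-global characterization.

\begin{theorem}[Characterization]\label{thm:char}
For a connected graph $G$ with $n\ge2$ vertices, let $\tau(G)$ be the least integer $k\ge1$ such that every $U\subseteq V$ has an ordering $\pi$ with $\sum_{e\in E(G[U])}(\pi(e)-2k)^+\le k|U|$. Then
\[
  \tau(G)\ \le\ \tb(G)\ \le\ \tau(G)\cdot O(\log^{9/2}n\sqrt{\log\log n}).
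\]
\end{theorem}
\begin{proof}
Set all caps and the budget to $\infty$. The first inequality is \Cref{lem:tame}. For the second, the instance is $\tau(G)$-tame, and \eqref{eq:lp} is feasible for every $K$ because we may take $x_e=n$ for all $e$. Now apply \Cref{lem:subdivision} and \Cref{thm:feige}.
\end{proof}

\section{Hardness from Bandwidth}\label{sec:hard}
We now prove our lower bound.

\thmhard*

\begin{definition}[Reduction from Bandwidth]\label{def:reduction}
Given a connected graph $G$ with $n\ge2$ vertices, let $w:=16n$ and construct $G'$ as follows.
\begin{itemize}
\item \textbf{Vertices.} For each $v\in V(G)$, take a set $C_v$ of $w$ vertices.
\item \textbf{Edges.} Make each $C_v$ a clique. For each $\{u,v\}\in E(G)$, join all of $C_u$ to all of $C_v$.
\end{itemize}
\end{definition}

\begin{lemma}[Subdividing $G'$ Does Not Help]\label{lem:reduction}
We have $\tb(G')\le2w\cdot\bw(G)$. Conversely, from an ordering of a subdivision of $G'$ with bandwidth $k$, we can compute in polynomial time an ordering of $G$ with bandwidth at most $12k/w$.
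\end{lemma}
\begin{proof}
For the first claim, take an optimal ordering of $G$ and replace each $v$ by the block $C_v$. Every span is at most $w\cdot\bw(G)+w-1$.

For the second claim, if $k>2wn$ then any ordering of $G$ works. So assume that $k\le2wn=w^2/8$. Let $p$ be the layering of $G'$ of width at most $k$ from \Cref{lem:layering}. For each $v\in V(G)$, choose an integer median $\mu(v)$ of $p$ on $C_v$. That is, at least $w/2$ vertices of $C_v$ have $p\le\mu(v)$, and at least $w/2$ have $p\ge\mu(v)$. We make two observations.
\begin{itemize}
\item If $\{u,v\}\in E(G)$, then $|\mu(u)-\mu(v)|\le1$. Indeed, if $\mu(v)\ge\mu(u)+2$, then at least $w^2/4>k$ edges between $C_u$ and $C_v$ jump layer $\mu(u)+1$.
\item At most $6k/w$ vertices $v$ share a value of $\mu$. To see this, suppose that $a$ vertices of $C_v$ have $p\ge\mu(v)+2$. Then at least $aw/2$ edges inside $C_v$ jump layer $\mu(v)+1$, so $a\le2k/w\le w/4$. By symmetry, at most $w/4$ vertices of $C_v$ have $p\le\mu(v)-2$. So at least $w/2$ vertices of $C_v$ lie in the layers $\mu(v)-1$, $\mu(v)$ and $\mu(v)+1$. These layers hold at most $3k$ vertices in all.
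\end{itemize}
Order $V(G)$ by $\mu$, breaking ties arbitrarily. By the two observations, every span is at most $12k/w$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:hard}]
The graph $G'$ has $16n^2$ vertices. By \Cref{lem:reduction}, a poly-time algorithm with ratio $\alpha(\cdot)$ for topological bandwidth gives a poly-time algorithm with ratio $24\,\alpha(16n^2)$ for bandwidth. Replacing $n$ by $16n^2$ changes $\sqrt{\log n/\log\log n}$ by only a constant factor. Both claims now follow from \Cref{thm:dfu}.
\end{proof}

\appendix

\section{What Bandwidth and Cutwidth Give}\label{sec:gap}
The \emph{cutwidth} of an ordering of $V$ is the largest number of edges that leave one of its prefixes, and $\cw(G)$ is the minimum over all orderings. We first derive the ratios quoted in the introduction.

An ordering of cutwidth $c$ is a layering of width at most $c$ with one vertex per layer. By \Cref{lem:layering}, it yields a subdivision of bandwidth less than $4c$. Conversely, let $k:=\tb(G)$, take a layering of width at most $k$, and list its layers in order. An edge that leaves a prefix ending in layer $i$ either has an endpoint in layer $i$ or jumps it. So $\cw(G)\le(\Delta+1)k$, and the algorithm of~\cite{Ana26} gives ratio $O(\Delta\log n)$. Subdividing preserves degrees, so $\Delta\le2k$. An arbitrary ordering of $G$ has ratio at most $n/k$. The better of the two solutions has ratio $O(\min\{k\log n,\,n/k\})=O(\sqrt{n\log n})$.

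Even knowing both parameters exactly would determine topological bandwidth only up to a polynomial factor.

\begin{theorem}[Gap]
There are connected $n$-vertex graphs $G$, for infinitely many $n$, with
\[
  \min\{\bw(G),\cw(G)\}=\Omega(\sqrt{n/\log n})\cdot\tb(G).
\]
\end{theorem}
\begin{proof}
Let $T$ be the complete binary tree of height $h$, and let $q:=\lceil\sqrt{2^h/h}\,\rceil$. Let $G$ consist of $T$, a disjoint clique on $q$ vertices, and one edge from the clique to the root of $T$. Then $n=\Theta(2^h)$ and $q=\Theta(\sqrt{n/\log n})$.

The clique forces $\cw(G)\ge\lfloor q^2/4\rfloor$. The tree has $2^{h+1}-1$ vertices and diameter $2h$, so $\bw(G)\ge(2^{h+1}-2)/(2h)=\Omega(q^2)$.

Now put the clique in layer $0$, and give the vertices of $T$ the layers $1,2,\dots$ in preorder. An edge that jumps the layer of a tree vertex $v$ has an endpoint among the ancestors of $v$, so there are at most $2h$ such edges. The layering has width $O(q+h)=O(q)$, and \Cref{lem:layering} gives $\tb(G)=O(q)$.
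\end{proof}

\end{document}
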